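# The magnetic Laplacian on a wedge with a tangent field: a short comparison with the de Gennes constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Neumann magnetic Laplacian on a convex wedge, for a constant unit field parallel to one face. N. Popoff showed that its ground energy is at most the de Gennes constant $\Theta_0$, with equality when the opening is at least $\frac\pi2$ and the field is orthogonal to the edge. We prove both theorems in full, using one explicit test function and one application of Fubini's theorem. The same test function shows that the inequality is strict on every acute wedge.

## 1. Introduction

### 1.1. The wedge as a model domain

• *Motivation.* The onset of superconductivity in a strong field is governed by the ground energies of the magnetic Laplacian on the tangent cones of the sample (see [FH], [BDP]). For a unit field, the lowest energy that a smooth boundary can produce is $\Theta_0\approx0.59$. Along an edge the tangent cone is a wedge, and one wants to know whether its energy is lower.

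• *Known results.* The right-angled wedge was treated by Pan [Pa]. A field parallel to the edge leads to a planar sector. Its energy lies below $\Theta_0$ for the right angle (Jadallah [J]), for acute angles (Bonnaillie [B]), and in fact for every convex sector (Kachmar and Sundqvist [KS]).

Fields tangent to a face of a general convex wedge are the subject of Popoff's article [P1]. His upper bound was extended to all fields in [P2], which quotes [P1] for the tangent case, and to corner domains in [BDP], which quotes [P2] for wedges.

### 1.2. The operator and its fibers

For $\alpha\in(0,\pi]$ we set
$$r:=x\sin\alpha-y\cos\alpha,\qquad \mathcal S_\alpha:=\{(x,y)\in\mathbb R^2:\ y>0,\ r>0\},\qquad \mathcal W_\alpha:=\mathcal S_\alpha\times\mathbb R .$$
Thus $y$ and $r$ are the distances to the planes of the two faces. After a rotation, a unit field tangent to a face takes the form
$$\mathbf B=(\sin\gamma,0,\cos\gamma)=\operatorname{curl}\mathbf A,\qquad \mathbf A=(-y\cos\gamma,\,0,\,y\sin\gamma),\qquad\gamma\in\mathbb R .$$
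Let $\lambda(\mathbf B;\mathcal W_\alpha)$ be the bottom of the spectrum of the Neumann realization of $(-i\nabla-\mathbf A)^2$ on $\mathcal W_\alpha$.

• *Reduction to the sector.* The Fourier transform along the edge decomposes this operator into a direct integral over $\tau\in\mathbb R$. The fibers have the quadratic forms
$$\mathcal Q_\tau(u)=\int_{\mathcal S_\alpha}|(-i\partial_x+y\cos\gamma)u|^2+|\partial_yu|^2+(y\sin\gamma-\tau)^2|u|^2\,dx\,dy,$$
defined for those $u\in L^2(\mathcal S_\alpha)$ which make each term finite. We write $s(\tau)$ and $s_{\rm ess}(\tau)$ for the bottoms of the spectrum and of the essential spectrum of the fiber. These are the quantities $\underline s(\mathbf B;\alpha,\tau)$ and $\underline s_{\rm ess}(\mathbf B;\alpha,\tau)$ of [P1].

The function $s$ is continuous, because $|\mathcal Q_\tau(u)^{1/2}-\mathcal Q_{\tau'}(u)^{1/2}|\le|\tau-\tau'|\,\|u\|$. Hence
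$$\lambda(\mathbf B;\mathcal W_\alpha)=\inf_{\tau\in\mathbb R}s(\tau). \tag{1.1}$$

### 1.3. Problematic

We prove the two theorems of [P1]. The number $\xi_0$ is defined in Section 2.

- **[P1, Theorem 3.5].** Every unit field tangent to a face satisfies $\lambda(\mathbf B;\mathcal W_\alpha)\le\Theta_0$.
- **[P1, Theorem 6.2].** If $\gamma=\frac\pi2$ and $\alpha\in[\frac\pi2,\pi]$, then $\lambda(\mathbf B;\mathcal W_\alpha)=\Theta_0=s_{\rm ess}(\xi_0)$, and $s(\tau)=\Theta_0$ if and only if $\tau=\xi_0$.

• *The upper bound.* In [P1] the first theorem is deduced from a formula for $s_{\rm ess}$. That formula rests on the spectral analysis of an auxiliary half-plane operator, magnetic translations of its approximate minimizers, Persson's lemma and, for its lower half, an IMS partition. We replace these steps by the exact energy of a product function of $y$ and $r$.

Damping the de Gennes ground state by an exponential is a known device for planar sectors, that is, for $\gamma=0$. It is used in [KS, Section 2], and as far as we recall, the proof for acute sectors in [B] is close to our Lemma 3.1. The point here is that the energy is exactly quadratic in the damping rate and does not depend on $\gamma$.

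• *The lower bound.* In [P1] the potential is split between two rotated orthogonal directions, two rescaled de Gennes operators are estimated, and the splitting is optimized. The idea of comparing with de Gennes operators on half-lines is taken from there. We use only the limiting case in which one direction carries the whole potential, so there is nothing to rotate, rescale or optimize. The derivative in the other direction is then left over. It yields the uniqueness of the minimizing $\tau$, which is stated in [P1] but not addressed in the written proof.

### 1.4. Organization of the paper

Section 2 recalls the one-dimensional result on which everything is based. The first theorem is proved in Section 3 and the second in Section 4. No result of [P1] is used.

## 2. The model operator on the half-line

For $\xi\in\mathbb R$, the de Gennes operator is the Neumann realization of $-\partial_t^2+(t-\xi)^2$ on $\mathbb R_+$. Its quadratic form is
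$$q_\xi(f)=\int_0^\infty|f'|^2+(t-\xi)^2|f|^2\,dt,\qquad f\in B^1:=\{f\in H^1(\mathbb R_+):\ tf\in L^2(\mathbb R_+)\}.$$
Its resolvent is compact, and we call $\mu(\xi)$ its lowest eigenvalue. The constants $\xi_0$ and $\Theta_0$ are defined by the following classical fact (see [DH] or [FH, Section 3.2]).

**Proposition 2.1.** *There is $\xi_0>0$ such that $\mu$ is strictly decreasing on $(-\infty,\xi_0]$ and strictly increasing on $[\xi_0,+\infty)$. Its minimum is $\Theta_0:=\mu(\xi_0)$.*

Let $\Phi$ be a real normalized ground state for $\xi=\xi_0$. It is a nonzero solution of a second-order linear differential equation with $\Phi'(0)=0$, so $\Phi(0)\ne0$.

## 3. Upper bounds

**Lemma 3.1.** *Let $\alpha\in(0,\pi)$, $\xi\in\mathbb R$ and $\epsilon>0$, and let $f\in B^1$ be real with $\|f\|_{L^2}=1$. Then*
$$u_\epsilon:=\sqrt{2\epsilon\sin\alpha}\;e^{-i\xi x\cos\gamma}\,f(y)\,e^{-\epsilon r}$$
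*is normalized in $L^2(\mathcal S_\alpha)$, and*
$$\mathcal Q_{\xi\sin\gamma}(u_\epsilon)=q_\xi(f)+\epsilon^2-\epsilon f(0)^2\cos\alpha. \tag{3.1}$$

*Proof.* If $u=e^{-i\xi x\cos\gamma}v$ with $v$ real, then
$$|(-i\partial_x+y\cos\gamma)u|^2=(\partial_xv)^2+(y-\xi)^2v^2\cos^2\gamma .$$
So $\gamma$ disappears from the energy:
$$\mathcal Q_{\xi\sin\gamma}(u)=\int_{\mathcal S_\alpha}|\nabla v|^2+(y-\xi)^2v^2\,dx\,dy. \tag{3.2}$$
The vectors $\nabla y$ and $\nabla r$ have length one and scalar product $-\cos\alpha$. Therefore
$$|\nabla(f(y)e^{-\epsilon r})|^2=\big(f'^2+\epsilon^2f^2+2\epsilon ff'\cos\alpha\big)(y)\,e^{-2\epsilon r}.$$
In the variables $(r,y)$ the sector is $\mathbb R_+\times\mathbb R_+$, and $\sin\alpha\,dx\,dy=dr\,dy$. Both claims now follow from $\int_0^\infty2\epsilon e^{-2\epsilon r}dr=1$ and $\int_0^\infty2ff'\,dy=-f(0)^2$. ∎

**Theorem 3.2.** *Let $\alpha\in(0,\pi]$ and let $\mathbf B=(\sin\gamma,0,\cos\gamma)$. Then*
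$$\lambda(\mathbf B;\mathcal W_\alpha)\le s(\xi_0\sin\gamma)\le s_{\rm ess}(\xi_0\sin\gamma)\le\Theta_0 .$$

*Proof.* For $\alpha<\pi$, take $f=\Phi$ and $\xi=\xi_0$ in Lemma 3.1. This gives
$$\mathcal Q_{\xi_0\sin\gamma}(u_\epsilon)=\Theta_0+\epsilon^2-\epsilon\,\Phi(0)^2\cos\alpha. \tag{3.3}$$
For $\alpha=\pi$, take the normalized function $u_\epsilon=\sqrt\epsilon\,e^{-i\xi_0x\cos\gamma}\Phi(y)e^{-\epsilon|x|}$, whose energy is $\Theta_0+\epsilon^2$ by (3.2). In both cases the energy tends to $\Theta_0$ as $\epsilon\to0$. With (1.1), this proves $\lambda(\mathbf B;\mathcal W_\alpha)\le s(\xi_0\sin\gamma)\le\Theta_0$.

It remains to bound $s_{\rm ess}$. Since $\|u_\epsilon\|=1$ and $|u_\epsilon|\le\sqrt{2\epsilon}\,|\Phi(y)|$, the functions $u_\epsilon$ tend weakly to $0$. Let $0<\Lambda<s_{\rm ess}(\xi_0\sin\gamma)$. The spectral projection $\Pi$ of the fiber on $[0,\Lambda]$ has finite rank, so $\|\Pi u_\epsilon\|\to0$. Letting $\epsilon\to0$ in $\mathcal Q_{\xi_0\sin\gamma}(u_\epsilon)\ge\Lambda(1-\|\Pi u_\epsilon\|^2)$ gives $\Lambda\le\Theta_0$. ∎

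The next statement is not needed for the two theorems. It extends to all acute wedges the strict inequality obtained for small openings in [P1, Section 5]. It also recovers the limit $\lambda(\mathbf B;\mathcal W_\alpha)\to0$ as $\alpha\to0$.

**Corollary 3.3.** *Let $\alpha\in(0,\frac\pi2)$ and let $\mathbf B$ be a unit field tangent to a face. Then*
$$\lambda(\mathbf B;\mathcal W_\alpha)\le\min\Big\{\Theta_0-\tfrac14\Phi(0)^4\cos^2\alpha,\ \sin\alpha\Big\}<\Theta_0 .$$

*Proof.* The first bound is (3.3) with $\epsilon=\frac12\Phi(0)^2\cos\alpha>0$. For the second, let $a>0$ and choose $f(t)=\sqrt{2a}\,e^{-at}$, $\xi=\frac1{2a}$ and $\epsilon=a\cos\alpha$. Then $q_\xi(f)=a^2+\frac1{4a^2}$, and (3.1) equals $a^2\sin^2\alpha+\frac1{4a^2}$. This is $\sin\alpha$ when $2a^2\sin\alpha=1$. ∎

## 4. Particular case: a field orthogonal to the edge

In this section $\gamma=\frac\pi2$ and $\alpha\in[\frac\pi2,\pi]$. The form is
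$$\mathcal Q_\tau(u)=\int_{\mathcal S_\alpha}|\partial_xu|^2+|\partial_yu|^2+(y-\tau)^2|u|^2\,dx\,dy,$$
and the sector is a union of vertical half-lines:
$$\mathcal S_\alpha=\{(x,y):\ x\in I,\ y>h(x)\}.$$
Here $I=\mathbb R_+$ and $h=0$ if $\alpha=\frac\pi2$. Otherwise $I=\mathbb R$ and $h(x)=\max(0,x\tan\alpha)$.

**Lemma 4.1.** *For all $\tau\in\mathbb R$ and all $u$ in the form domain,*
$$\mathcal Q_\tau(u)\ge\int_{\mathcal S_\alpha}|\partial_xu|^2+\mu\big(\tau-h(x)\big)|u|^2\,dx\,dy .$$

*Proof.* For almost every $x\in I$, the function $f(t)=u(x,h(x)+t)$ belongs to $B^1$, and
$$\int_{h(x)}^\infty|\partial_yu|^2+(y-\tau)^2|u|^2\,dy=q_{\tau-h(x)}(f)\ge\mu\big(\tau-h(x)\big)\int_{h(x)}^\infty|u|^2\,dy .$$
Integrate over $x$ and add $\|\partial_xu\|^2$. ∎

**Theorem 4.2.** *Let $\gamma=\frac\pi2$ and $\alpha\in[\frac\pi2,\pi]$. Then*
$$\lambda(\mathbf B;\mathcal W_\alpha)=s(\xi_0)=s_{\rm ess}(\xi_0)=\Theta_0,$$
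*and $s(\tau)>\Theta_0$ for every $\tau\ne\xi_0$.*

*Proof.* **Equalities.** Since $\mu\ge\Theta_0$, Lemma 4.1 gives $s(\tau)\ge\Theta_0$ for all $\tau$. The equalities follow from (1.1) and Theorem 3.2.

**Uniqueness.** Suppose that $d:=|\tau-\xi_0|>0$. By Proposition 2.1 there is $\delta>0$ such that $\mu(\xi)\ge\Theta_0+\delta^2$ whenever $|\xi-\xi_0|\ge d$. Put $L:=2d\,|\tan\alpha|$, or $L:=0$ if $\alpha=\frac\pi2$, and split the sector into
$$T:=\mathcal S_\alpha\cap\{-L<x<0\},\qquad G:=\mathcal S_\alpha\setminus T .$$
On $G$ we have $h=0$ or $h\ge2d$, and in both cases $|\tau-h-\xi_0|\ge d$. So for a normalized $u$ in the form domain, Lemma 4.1 gives
$$\mathcal Q_\tau(u)-\Theta_0\ge\|\partial_xu\|^2+\delta^2\|u\|_{L^2(G)}^2 . \tag{4.1}$$

Translations to the right map $\mathcal S_\alpha$ into itself, and the translation by $L$ maps $T$ into $G$. For almost every $(x,y)\in T$,
$$u(x,y)=u(x+L,y)-\int_0^L\partial_xu(x+\ell,y)\,d\ell .$$
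Minkowski's inequality yields $\|u\|_{L^2(T)}\le\|u\|_{L^2(G)}+L\|\partial_xu\|$. Combining this with (4.1), we find
$$1\le2\|u\|_{L^2(G)}+L\|\partial_xu\|\le\Big(\frac2\delta+L\Big)\big(\mathcal Q_\tau(u)-\Theta_0\big)^{1/2}.$$
Hence $s(\tau)\ge\Theta_0+(2/\delta+L)^{-2}>\Theta_0$. ∎

*Remark 4.3.* By Corollary 3.3 the threshold $\frac\pi2$ is sharp. For $\gamma=\frac\pi2$ and $\alpha\in(0,\pi]$, the equality $\lambda(\mathbf B;\mathcal W_\alpha)=\Theta_0$ holds exactly when $\alpha\ge\frac\pi2$.
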